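# The energy gap of the fermionic Chern-Simons theory of quantum Hall bilayers with extended flux

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the fermionic Chern-Simons theory of double-layer quantum Hall systems with the attached flux spread over a fixed radius $R$, large compared with the magnetic length. In terms of electrons this is a translation invariant Hamiltonian with exponentially decaying interactions. For every Halperin state $(m_1,m_2,n)$ with $0\le n<\min(m_1,m_2)$ we prove that it has an energy gap, uniformly in the area and in the numbers of electrons. The proof also covers all Laughlin fractions and a large class of multicomponent states. For the $(m,m,n)$ states we show that the gap tends to the effective cyclotron energy as $R\to\infty$, and we obtain the in-phase and out-of-phase collective modes with error bounds that hold in the thermodynamic limit. The ground states are exactly the Halperin wave functions multiplied by a short-range Jastrow factor. For the $(m,m,m)$ states we prove that the gap closes.

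## I. Introduction

The theory of the fractional quantum Hall effect rests on an energy gap that persists in the thermodynamic limit. In a double-layer system without tunneling, the basic candidates for gapped states are Halperin's $(m_1,m_2,n)$ states [1]. They are labeled by a matrix $K$, with $m_1$ and $m_2$ odd, which fixes the filling fractions of the layers:

$$
K=\begin{pmatrix}m_1&n\\ n&m_2\end{pmatrix},\qquad \nu_1=\frac{m_2-n}{\det K},\qquad \nu_2=\frac{m_1-n}{\det K}. \tag{1.1}
$$

The best known example is the $(3,3,1)$ state at total filling $1/2$.

Lopez and Fradkin [2] described these states by attaching flux to the electrons and expanding to Gaussian order about the average field. For the $(m,m,n)$ states they found a gapped spectrum whose long-wavelength weight lies at the frequencies $(m\pm n)\bar\omega$, where $\bar\omega=\omega_c/(m+n)$. From this they deduced the Halperin form of the wave function at long distances. For the $(m,m,m)$ states they found the gapless mode also discussed in Ref. [3].

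With point fluxes this expansion has no small parameter. The $f$-sum rule does not supply the missing control, since it fixes the total spectral weight but not its location, and Kohn's theorem protects only the in-phase mode. The single-mode approximation and effective field theory [4] give no lower bound on the spectrum either.

Rigorous lower bounds are recent. They are known on thin cylinders and tori [5]. In two dimensions, the gap of the pseudopotential Hamiltonian of the $\nu=1/3$ Laughlin state was proved in 2026 by OpenAI [6] and by Scheer and Khalaf [7], and the constant was improved by Gao [8]. Seidel and Tang [9] have treated the bosonic Moore-Read state, and report bounds for the bosonic and fermionic Laughlin states and the fermionic Moore-Read state. Each of these two-dimensional proofs concerns one single-component state and uses numerical coefficients adapted to it. For the Halperin states the pseudopotential zero modes are understood [10], but we know of no proof of a gap for a continuum electron Hamiltonian with $n\geq1$.

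In this paper we give one analytic proof for the whole family. We spread the attached flux over a radius $R$ and choose a particular short-range pair potential. Let $\ell$ be the magnetic length. Our main result is that, for $0\le n<\min(m_1,m_2)$ and $R\geq R_0$, the resulting Hamiltonian satisfies

$$
\operatorname{spec}H\subset\{0\}\cup\Big[\big(\min_\alpha\nu_\alpha-C(\ell/R)^{1/5}\big)\hbar\omega_c,\ \infty\Big) \tag{1.2}
$$

on every square torus of side $L\geq R$ and for all numbers of electrons. The constants $C$ and $R_0$ depend only on $K$, so $R$ stays fixed in the thermodynamic limit. At the fillings (1.1) there are exactly $\det K$ states of zero energy. For the $(m,m,n)$ states we show that the bound is asymptotically sharp, and we derive the two-pole density response of Ref. [2] with a controlled error. We also prove that the $(m,m,m)$ states are gapless. These results concern the Hamiltonian defined in Sec. II, which is not a lowest-Landau-level pseudopotential Hamiltonian.

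Several ingredients come from earlier work. Extended flux tubes were introduced for anyons [11]. Their average field approximation has been justified for trapped gases in limits where the flux per particle tends to zero [12], whereas here it is a fixed integer. Factorized Hamiltonians with exact Jastrow ground states appear in Ref. [13]. The use of a long range as a large parameter is Kac's idea [14], and our formula for $H^2$ is the Bochner-Kodaira identity that underlies Hörmander's estimates [15]. Local density bounds for Laughlin-type wave functions were obtained by a different method in Ref. [16]. The new step is a lower bound on the fluctuating effective magnetic field that holds in every state, with an error controlled by the energy.

Section II defines the model and derives this bound. Section III treats the spectrum, Sec. IV determines the ground states, and Sec. V contains our conclusions. Three appendices supply the longer estimates.

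## II. Chern-Simons theory with extended flux for double-layer systems

### A. The Hamiltonian

We set $\hbar$, $\ell$ and the electron mass equal to one, so that $\omega_c=1$. The electrons move on a square torus of area $L^2=2\pi N_\phi$, with $L\geq R$. They obey magnetic periodic boundary conditions with an arbitrary twist in each layer. Layer $\alpha$ contains $N_\alpha$ of the $N$ electrons. Electron $j$ has complex coordinate $z_j$ and lies in layer $\alpha_j$. We write $z_{ij}=z_i-z_j$ and $K_{ij}=K_{\alpha_i\alpha_j}$, and similarly for other matrices.

The number of layers plays no role in the proof. We allow any symmetric integer matrix $K$ with odd diagonal entries such that

$$
K-I\ \text{is positive semidefinite},\qquad (K^{-1})_{\alpha\beta}\le0\quad(\alpha\neq\beta),\qquad \nu_\alpha:=(K^{-1}\mathbf 1)_\alpha>0, \tag{2.1}
$$

where $\mathbf 1=(1,\dots,1)$. These conditions hold for the matrix (1.1) when $0\le n<\min(m_1,m_2)$, and for a single layer with any odd $m\geq1$. The letters $C$ and $c$ denote positive constants that depend only on $K$, and $R$ is assumed to exceed such a constant.

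The matrix of attached fluxes is $k=K-I$. By (2.1), the matrix $T=I-K^{-1}$ has nonnegative entries and eigenvalues in $[0,1)$. Moreover $k=\sum_{p\geq1}T^p$ and $T\mathbf 1=k\nu=\mathbf 1-\nu$. We define the flux profile $\chi$ by

$$
g(x)\propto R^{-2}e^{-\sqrt{1+|x|^2/R^2}},\qquad \int g=1,\qquad \chi=\sum_{p\geq1}T^p\,g^{*p}, \tag{2.2}
$$

where $g^{*p}$ is the $p$-fold convolution. It has three properties.

(a) Its entries are smooth and radial, with $\int\chi=k$ and $0\le\chi_{\alpha\beta}(x)\le CR^{-2}e^{-c|x|/R}$. For the decay, choose $c$ so small that $\|T\|\int g\,e^{c|x|/R}<1$ and sum the series.

(b) If $f$ is $g$ or an entry of $\chi$, then $|\nabla f|\le f/R$, and so $f(x+y)\le e^{|y|/R}f(x)$. This holds for $g$ and is preserved by convolution with positive functions.

(c) The matrix $\hat\chi(q)=\sum_p T^p\hat g(q)^p$ is positive semidefinite. Indeed $\hat g\geq0$, because $e^{-\sqrt s}=\int_0^\infty e^{-t-s/4t}\,dt/\sqrt{\pi t}$ expresses $g$ as a positive mixture of Gaussians.

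Next we define

$$
u_{\alpha\beta}(x)=\int_{|y|>|x|}\chi_{\alpha\beta}(y)\ln\frac{|y|}{|x|}\,d^2y,\qquad J=\exp\sum_{i<j}u_{ij}(z_{ij}). \tag{2.3}
$$

The function $u$ decays exponentially and satisfies $\Delta u=2\pi(\chi-k\delta)$. On the torus, $g$, $\chi$ and $u$ are summed over periodic images. This preserves (b), (c) and the bound $\chi_{\alpha\beta}\le CR^{-2}$.

The Hamiltonian, acting on electron wave functions $\Psi_{\rm el}$ that are antisymmetric within each layer, is

$$
H=\sum_jQ_j^\dagger Q_j,\qquad Q_j=\sqrt2\,\Big(\bar\partial_j+\frac{z_j}{4}-\bar\partial_j\ln J\Big). \tag{2.4}
$$

It differs from the free Landau Hamiltonian by two- and three-body terms that decay exponentially with the separations.

Let $\sigma$ be the Weierstrass function of the period lattice. We make the Chern-Simons transformation $\Psi_{\rm el}=\Psi\prod_{i<j}(\sigma(z_{ij})/|\sigma(z_{ij})|)^{k_{ij}}$, with the electrons ordered by layer. It preserves antisymmetry because $k_{\alpha\alpha}$ is even. On $\Psi$ we have

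$$
Q_j=\sqrt2\,(\bar\partial_j+\bar\partial_jW),\qquad W=\frac14\sum_j|z_j|^2-\sum_{i<j}w_{ij}(z_{ij}), \tag{2.5}
$$

where $w=u+k\ln|\sigma|$ is smooth and even, with $\Delta w=2\pi\chi$. Explicitly,

$$
H=\frac12\sum_j\big(-i\nabla_j-\nabla_j^\perp W\big)^2+2\pi\sum_{i<j}\chi_{ij}(z_{ij})-\frac N2 . \tag{2.6}
$$

This is the theory of Ref. [2] with the point fluxes $2\pi k\,\delta$ replaced by $2\pi\chi$, and with pair potential $V=2\pi\chi$. We define $H$ on smooth $\Psi$ obeying the transformed boundary conditions, which also fixes the behavior of $\Psi_{\rm el}$ at coincident points. Then $H$ is an elliptic operator with smooth coefficients on a compact manifold. Its spectrum is discrete and its eigenfunctions are smooth.

For each configuration, the density in filling-fraction units, the statistical field and the effective field are

$$
\mu_\alpha=2\pi\sum_{j:\,\alpha_j=\alpha}\delta_{z_j},\qquad \tau=\chi*\mu,\qquad b=\mathbf 1-\tau . \tag{2.7}
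$$

Convolution with $\chi$ includes the sum over the layer index. From (2.5),

$$
[Q_i,Q_j]=0,\qquad [Q_i,Q_j^\dagger]=\mathcal B_{ij}:=4\bar\partial_i\partial_jW=\delta_{ij}\,b_{\alpha_i}(z_i)+2\pi\chi_{ij}(z_{ij}). \tag{2.8}
$$

### B. The average field approximation as an inequality

The average field approximation replaces $\mu$ by $\nu$, which gives $b_\alpha=\nu_\alpha$. The actual field can be arbitrarily negative where many electrons gather. We now show that such configurations cost energy. Put

$$
\epsilon=R^{-1/5},\qquad r=\epsilon^{-2},\qquad\text{so that}\quad r/R=\epsilon^3 . \tag{2.9}
$$

Let $D$ be the disc of radius $r$ about a point $y$, and $D'$ the concentric disc of radius $(1-\epsilon)r$. We define the local filling $\rho_\alpha(y)=\mu_\alpha(D)/\pi r^2$ and its boundary part $\rho'_\alpha(y)=\mu_\alpha(D\setminus D')/\pi r^2$.

We shall need to allow one electron to be *pinned*. Its coordinate is then a fixed parameter, and it is still counted in $\mu$ and $W$. The other electrons are called mobile. Let $\Phi$ be any smooth normalized wave function of the mobile electrons, antisymmetric within each layer, with at most one electron pinned. We write $\langle\cdot\rangle$ for its expectation values and $E(\Phi)=\sum_{j\ \rm mobile}\|Q_j\Phi\|^2$.

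A lowest Landau level in a field $b$ holds a filling of at most $b_+=\max(b,0)$. In Appendix A we prove the corresponding statement for the fluctuating field: for every $\alpha$ and $y$,

$$
\big\langle(\rho_\alpha(y)-b_\alpha(y)_+)_+\big\rangle\le\langle\rho'_\alpha(y)\rangle+C\epsilon\big(1+\langle\rho_\alpha(y)\rangle+E(\Phi)\big). \tag{2.10}
$$

From it we deduce that the deficit $d_\alpha=(\nu_\alpha-b_\alpha)_+$ satisfies, at every point $x$,

$$
\langle d_\alpha(x)\rangle\le C\epsilon\big(1+E(\Phi)\big). \tag{2.11}
$$

To prove (2.11), fix a configuration. The profile (2.2) was chosen so that $\tau=Tg*(\mu+\tau)$. By (b), $g*\mu\le e^{\epsilon^3}g*\rho$. Since $T$ has nonnegative entries, we have componentwise

$$
\nu-b=\tau-T\mathbf 1\le Tg*(e^{\epsilon^3}\rho-b).
$$

Now $-b=-b_++(-b)_+\le-b_++d$. Therefore $d\le Tg*(h+d)$, where $h=(\rho-b_+)_++2\epsilon^3\rho$. We iterate this inequality. Since $d$ is bounded and $T^p\to0$, we obtain

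$$
d\le\chi*h. \tag{2.12}
$$

We take the expectation of (2.12) and insert (2.10). By (b), $\chi*\rho\le2\tau$. Likewise $\chi*\rho'\le4\epsilon\tau$, because the ring occupies a fraction at most $2\epsilon$ of the disc. Thus

$$
\langle d_\alpha(x)\rangle\le C\epsilon\big(1+\langle\tau_\alpha(x)\rangle+E(\Phi)\big).
$$

Finally $\tau_\alpha\le1+d_\alpha$. For small $\epsilon$ the term $C\epsilon\langle d_\alpha\rangle$ can be absorbed on the left, which proves (2.11).

## III. Spectrum of excitations

### A. The gap for $(m_1,m_2,n)$ states

We now prove the main result. *For every $K$ satisfying (2.1), all $L\geq R\geq R_0(K)$, all particle numbers and all twists,*

$$
H^2\geq\gamma H,\qquad \gamma=\min_\alpha\nu_\alpha-CR^{-1/5}>0 . \tag{3.1}
$$

For smooth $\Psi$, the commutators (2.8) give

$$
\|H\Psi\|^2=\sum_{i,j}\|Q_jQ_i\Psi\|^2+\sum_{i,j}\langle Q_i\Psi,\mathcal B_{ij}Q_j\Psi\rangle . \tag{3.2}
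$$

By (c), the $N\times N$ matrix $\chi_{ij}(z_{ij})$ is positive semidefinite for every configuration. We drop its contribution and the terms $j=i$ of the first sum. Using $b\geq\nu-d$, we find

$$
\|H\Psi\|^2\geq\sum_i\Big[\sum_{j\neq i}\|Q_jQ_i\Psi\|^2+\nu_{\alpha_i}\|Q_i\Psi\|^2-\langle Q_i\Psi,d_{\alpha_i}(z_i)Q_i\Psi\rangle\Big].
$$

At fixed $z_i$, the function $Q_i\Psi$ is antisymmetric in the remaining electrons of each layer. It is therefore a multiple of a state in which electron $i$ is pinned. We apply (2.11) at $x=z_i$ and integrate over $z_i$:

$$
\langle Q_i\Psi,d_{\alpha_i}(z_i)Q_i\Psi\rangle\le C\epsilon\Big(\|Q_i\Psi\|^2+\sum_{j\neq i}\|Q_jQ_i\Psi\|^2\Big).
$$

For $C\epsilon\le1$ it follows that $\|H\Psi\|^2\geq\gamma\sum_i\|Q_i\Psi\|^2=\gamma\langle\Psi,H\Psi\rangle$. This is (3.1), and applying it to eigenfunctions gives (1.2).

The result also reaches the higher filling fractions of Ref. [2], provided the effective Landau levels are represented by conserved flavors. Give layer $\alpha$ a number $p_\alpha$ of flavors. Take $K_{ab}=\delta_{ab}+\kappa_{\alpha(a)\alpha(b)}$, where $\kappa$ is a symmetric integer $2\times2$ matrix with even diagonal and $0\le\kappa_{12}\le\min(\kappa_{11},\kappa_{22})$. With $p={\rm diag}(p_1,p_2)$, the entries of $T$ are those of

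$$
\kappa(I+p\kappa)^{-1}=\frac{\kappa+\det\kappa\ {\rm diag}(p_2,p_1)}{\det(I+p\kappa)},
$$

and are nonnegative. The layer fillings are the components of $(p^{-1}+\kappa)^{-1}\mathbf 1$. They are positive and are shared equally among the flavors, so (2.1) holds. These are the fractions in Eq. (1.1) of Ref. [2] with the upper signs, for this range of $\kappa$.

### B. Collective excitations for $(m,m,n)$ states

Let $m_1=m_2=m>n$ and $N_1=N_2=N_\phi/(m+n)$, so that $\nu_1=\nu_2=\bar\omega$. Section IV shows, independently of the present section, that the ground state energy is zero. Let $\Psi_0$ be any normalized ground state, so that $Q_j\Psi_0=0$ for all $j$.

For an allowed wave vector $q\neq0$, let $X=\sum_jv_j$ with $v_j=s_je^{iq\cdot z_j}$. In the in-phase channel $(+)$ all $s_j=1$. In the out-of-phase channel $(-)$, $s_j=\pm1$ according to the layer. We have $Q_jX\Psi_0=c_qv_j\Psi_0$ with $c_q=i(q_x+iq_y)/\sqrt2$, which gives the $f$-sum rule $\langle X\Psi_0,HX\Psi_0\rangle=Nq^2/2$. In terms of the eigenstates $\Psi_a$ of $H$, the normalized distribution of oscillator strength is

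$$
f_\pm(\omega)=\frac{2}{Nq^2}\sum_aE_a\,|\langle\Psi_a,X\Psi_0\rangle|^2\,\delta(\omega-E_a). \tag{3.3}
$$

*For $0<|q|\le R^{-3/5}$, uniformly in $L$, this distribution is concentrated at a single frequency:*

$$
\Big|\int(\omega-\omega_\pm)f_\pm\,d\omega\Big|+\int(\omega-\omega_\pm)^2f_\pm\,d\omega\le CR^{-1/5}, \tag{3.4}
$$

$$
\omega_\pm(q)=\frac{\bar\omega}{1-\big(1-\frac1{m\pm n}\big)\hat g(q)} . \tag{3.5}
$$

Note that $\omega_\pm(q)$ are the eigenvalues of $\bar\omega(I+\hat\chi(q))$.

To prove (3.4), put $\xi_i=\sum_j\mathcal B_{ij}v_j-\omega_\pm v_i$. The relation $Q_iH=HQ_i+\sum_j\mathcal B_{ij}Q_j$ gives

$$
Q_i(H-\omega_\pm)X\Psi_0=c_q\,(Hv_i+\xi_i)\Psi_0 .
$$

The two integrals in (3.4) are therefore

$$
\frac1N\sum_i\langle v_i\Psi_0,(Hv_i+\xi_i)\Psi_0\rangle\qquad\text{and}\qquad\frac1N\sum_i\|(Hv_i+\xi_i)\Psi_0\|^2 .
$$

Since $Hv_i\Psi_0=c_qQ_i^\dagger v_i\Psi_0$ and $\mathcal B_{ii}\le1$, we have $\|Hv_i\Psi_0\|^2\le\frac12q^2(1+\frac12q^2)\le\epsilon^6$. In Appendix B we deduce from (2.10) and (2.11) that

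$$
\frac1N\sum_i\big\langle|\xi_i|+|\xi_i|^2\big\rangle\le C\epsilon . \tag{3.6}
$$

Together these bounds prove (3.4).

The first consequence concerns the density response at frequency $\Omega$. Per electron, and averaged over the ground states, it is the sum of $\frac12q^2\int f_\pm\,d\omega/[\omega(\omega-\Omega)]$ and the same expression at $(-q,-\Omega)$. By (3.1), $f_\pm$ is supported in $\omega\geq\gamma$. For $|\Omega|\le\bar\omega/2$ we may thus expand the integrand about $\omega_\pm$ with a bounded second derivative. By (3.4), the response is

$$
\frac{q^2}{\omega_\pm(q)^2-\Omega^2}\,\big(1+O(R^{-1/5})\big). \tag{3.7}
$$

For $qR\to0$ we have $\omega_\pm\to(m\pm n)\bar\omega$, and (3.7) becomes Eq. (4.4) of Ref. [2]. The error term includes all non-Gaussian corrections.

The second consequence is that (3.1) is asymptotically sharp. Since $L\geq R$, there is an allowed $q$ with $\epsilon^3/2\le|q|\le\epsilon^3$. For this $q$, property (b) gives $\hat g(q)\le1/(|q|R)\le2\epsilon^2$. The mean of $f_\pm$ is then $\bar\omega+O(\epsilon)$, and it cannot lie below the lowest nonzero eigenvalue $E_{\rm gap}$. Hence

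$$
|E_{\rm gap}-\bar\omega|\le CR^{-1/5}. \tag{3.8}
$$

For the $(3,3,1)$ state the gap is $\omega_c/4$, up to this error.

### C. Absence of a gap for $(m,m,m)$ states

When $m_1=m_2=n=m$ the matrix $K$ is singular and $T$ does not exist. We use instead the profile $\chi=kg$ in (2.3) and (2.4), with any fixed $R$. Here and in Appendix C the constants may depend on $R$. We take equal twists in the two layers, $N_1=N_2$ and $N_\phi=mN$, and we let $N$ run through large even perfect squares. *Then the ground state energy is zero, and*

$$
E_{\rm gap}\le C/N . \tag{3.9}
$$

By Sec. IV, each ground state is $J$ times a Laughlin wave function that is antisymmetric in all $N$ coordinates. Let $X$ be the out-of-phase density at $q=(2\pi/L,0)$. Exchanging the coordinates of the two layers reverses the sign of $X$. It leaves $\overline{\Psi_0'}\Psi_0$ unchanged for any two ground states. Thus $X\Psi_0$ is orthogonal to all ground states, and the $f$-sum rule gives

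$$
E_{\rm gap}\le\frac{Nq^2}{2\|X\Psi_0\|^2}.
$$

In Appendix C we prove that $\|X\Psi_0\|^2\geq cN$, which yields (3.9).

This bound is quadratic in $q$. That agrees with Ref. [2], whose sound velocity, Eq. (3.12) there, vanishes for our potential because $\hat V_{11}(0)-\hat V_{12}(0)=-2\pi$.

## IV. Ground state wave function

By (2.5), $H\Psi=0$ if and only if $e^W\Psi$ is entire. Antisymmetry forces this function to vanish whenever two electrons of one layer coincide on the torus. Undoing the Chern-Simons transformation, we find that the zero modes are exactly the functions

$$
\Psi_{\rm el}=J\;G(z_1,\dots,z_N)\prod_{i<j}\sigma(z_{ij})^{K_{ij}}\;e^{-\sum_j|z_j|^2/4} \tag{4.1}
$$

that satisfy the boundary conditions, where $G$ is entire and symmetric within each layer. These are the Halperin states and their quasihole states, multiplied by $J$. Each pair factor in $J$ is positive and equals $1+O(e^{-c|z_{ij}|/R})$ at separations larger than $R$. The long-distance form obtained in Ref. [2] is thus exact in this model.

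The counting of these functions is standard [17], and we recall it briefly. For $\lambda=L$ or $iL$ one has $\sigma(z+\lambda)=-e^{\pi\bar\lambda(z+\lambda/2)/L^2}\sigma(z)$, so $|\sigma(z)|e^{-\pi|z|^2/2L^2}$ is periodic. Let $Z_\alpha$ be the sum of the coordinates in layer $\alpha$, and let $M_\alpha=N_\phi-\sum_\beta K_{\alpha\beta}N_\beta$. Periodicity of $|\Psi_{\rm el}|$ implies

$$
|G|\le{\rm const}\cdot\exp\Big[\frac{\pi}{2L^2}\Big(\sum_jM_{\alpha_j}|z_j|^2+\bar Z\cdot KZ\Big)\Big]. \tag{4.2}
$$

At the fillings $\nu_\alpha$ all $M_\alpha$ vanish, and Liouville's theorem shows that $G$ depends only on $Z$. Put $\tilde G=Ge^{-\pi Z\cdot KZ/2L^2}$. Up to constant phases, $\tilde G$ is periodic under $Z_\alpha\to Z_\alpha+L$, and it is multiplied by $e^{-2\pi i(KZ)_\alpha/L+\pi K_{\alpha\alpha}}$ under $Z_\alpha\to Z_\alpha+iL$. The second condition relates Fourier coefficients whose indices differ by a column of $K$. It leaves $\det K$ coefficients free, and the series converge because $K$ is positive definite. There are therefore exactly $\det K$ ground states.

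The factor $J$ does not depend on the twists. Multiplication by $J$ thus identifies the bundle of Halperin states over the space of twists with the bundle of ground states. The Chern numbers, and hence the twist-averaged Hall conductances [18], are those of the Halperin states. The gap that this interpretation requires is provided by (3.1).

Suppose next that $M_\alpha<0$ for a layer with at least two electrons $j$ and $l$. By (4.2), $G$ tends to zero at infinity along each complex line $z_j+t$, $z_l-t$, so $G=0$. In a bilayer at the fillings (1.1), it therefore costs at least $\gamma$ to add an electron or to transfer one between the layers.

For the $(m,m,m)$ states with $N_\phi=mN$, the exponent in (4.2) involves only $|Z_1+Z_2|^2$. Then $G$ depends only on $Z_1+Z_2$. With equal twists, the zero modes are $J$ times the $m$ Laughlin states of all $N$ electrons, as used in Sec. III C.

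## V. Conclusions

We have proved that the fermionic Chern-Simons theory with flux tubes of large fixed radius is gapped in the thermodynamic limit for every matrix $K$ satisfying (2.1). This gives a gapped short-range electron Hamiltonian for each Halperin state with $0\le n<\min(m_1,m_2)$ and for each Laughlin fraction. The family includes $(3,3,2)$, for which the Chern-Simons coupling matrix of Ref. [2] is singular. For the $(m,m,n)$ states we determined the gap and the long-wavelength density response up to relative errors of order $(\ell/R)^{1/5}$. For the $(m,m,m)$ states we proved that the gap closes.

The Hamiltonian mixes Landau levels, contains velocity-dependent and three-body interactions, and has its pair potential tied to the flux profile. We have not estimated $R_0$ or optimized the exponent $1/5$. We have also not shown that the gap stays open along a path to the Coulomb or pseudopotential Hamiltonians, and the gap problem for those bilayer models is not settled here.

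## Appendix A

Here we prove (2.10). Fix the set $S$ of mobile electrons of layer $\alpha$ that lie in $D$, and fix the coordinates of all other electrons. Let $\phi$ be the restriction of $\Phi$ to this slice $D^S$, normalized. It is antisymmetric. Put $E_S=\sum_{j\in S}\|Q_j\phi\|^2$. The average of $E_S$ over the slices, weighted by their probabilities, is at most $E(\Phi)$. It therefore suffices to prove (2.10) on each slice with $E_S$ in place of $E(\Phi)$.

On a slice, $\rho=\rho_\alpha(y)$ is constant, and $|S|\le r^2\rho/2\le|S|+1$. Let $\tau^0$ be the contribution to $\tau_\alpha$ of the electrons outside $S$, and let $b_0=1-\tau^0(y)$. Since $\chi_{\alpha\alpha}\le CR^{-2}$,

$$
|S|\sup\chi_{\alpha\alpha}\le C\epsilon^6\rho,\qquad 0\le b_0-b_\alpha(y)\le C\epsilon^6\rho . \tag{A1}
$$

Choose a smooth cutoff $0\le\zeta\le1$, compactly supported in $D$ and equal to one on $D'$, with $|\nabla\zeta|\le2/(\epsilon r)=2\epsilon$. Write $\zeta_j=\zeta(z_j)$ and $\rho_\zeta=2r^{-2}\sum_{j\in S}\|\zeta_j\phi\|^2$. Then

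$$
\rho\le\rho_\zeta+\langle\rho'_\alpha(y)\rangle_\phi+2\epsilon^4,\qquad \sum_{j\in S}\|Q_j\zeta_j\phi\|^2\le2E_S+4\epsilon^2|S| . \tag{A2}
$$

We claim that

$$
\rho_\zeta\le(b_0)_++C\epsilon(1+\rho+E_S). \tag{A3}
$$

Because $\rho$ and $b_0$ are constant on the slice, (A2) and (A3) bound $(\rho-(b_0)_+)_+$, and (A1) then gives (2.10). To prove (A3), we distinguish two cases according to the size of $t=\tau^0(y)+2\pi|S|\chi_{\alpha\alpha}(0)$.

*Case $t\geq6$.* By (b), $\tau_\alpha\geq3$ throughout $D$, so $\mathcal B_{jj}\le-1$ for $j\in S$. Integration by parts in $z_j$ gives

$$
\|Q_j\zeta_j\phi\|^2=\|Q_j^\dagger\zeta_j\phi\|^2-\langle\zeta_j\phi,\mathcal B_{jj}\zeta_j\phi\rangle\geq\|\zeta_j\phi\|^2 .
$$

By (A2), $\rho_\zeta\le4\epsilon^4E_S+4\epsilon^2\rho$, which implies (A3).

*Case $t<6$.* On the slice,

$$
W=\sum_{j\in S}U(z_j)-\sum_{j<l;\ j,l\in S}w_{\alpha\alpha}(z_{jl})+{\rm const},\qquad \Delta U=1-\tau^0 .
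$$

A smooth real function $f$ on a disc of radius $a$ is the real part of a holomorphic function plus a remainder whose gradient is at most $a\sup|\Delta f|$. The remainder is the logarithmic potential of $\Delta f$ restricted to the disc.

We apply this first to $U-b_0|z-y|^2/4$ on $D$. By (b) its Laplacian is $O(\epsilon^3)$, so the remainder has gradient $O(\epsilon)$. We apply it next to $w_{\alpha\alpha}$ on $|z|<2r$. The remainder has gradient at most $Cr\chi_{\alpha\alpha}(0)$, and the holomorphic function is even because $w_{\alpha\alpha}$ is even. Hence

$$
W=\frac{b_0}{4}\sum_{j\in S}|z_j-y|^2+{\rm Re}\,F+W^0,
$$

where $F$ is holomorphic and symmetric on $D^S$, and

$$
|\nabla_jW^0|^2\le C\epsilon^2+Cr^2\big(|S|\chi_{\alpha\alpha}(0)\big)^2\le C\epsilon^2(1+\rho).
$$

The last step uses $|S|\chi_{\alpha\alpha}(0)<1$ for one factor and (A1) for the other.

The function $\tilde\phi=e^{-i\,{\rm Im}F}\phi$ is still antisymmetric. This gauge transformation turns $Q_j$ into $Q^0_j+\sqrt2\,\bar\partial_jW^0$, where $Q^0=\sqrt2\,(\bar\partial+b_0(z-y)/4)$ is the one-particle operator for the uniform field $b_0$. By (A2),

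$$
\sum_{j\in S}\|Q_j^0\zeta_j\tilde\phi\|^2\le CE_S+C\epsilon^2(1+\rho)|S| . \tag{A4}
$$

Let $P$ be the spectral projection of $Q^{0\dagger}Q^0$, on the whole plane, onto energies below $\lambda>0$. The levels are $0,b_0,2b_0,\dots$ if $b_0>0$, and $|b_0|,2|b_0|,\dots$ if $b_0<0$. Each has $|b_0|/2\pi$ states per unit area. For $b_0=0$ the operator is $-\Delta/2$. In all cases $P(z,z)\le((b_0)_++\lambda)/2\pi$. The Pauli principle gives

$$
\sum_{j\in S}\|P_j\zeta_j\tilde\phi\|^2\le{\rm tr}\,(\zeta P\zeta)\le\frac{r^2}{2}\big((b_0)_++\lambda\big).
$$

Combining this with $1\le P+\lambda^{-1}Q^{0\dagger}Q^0$ and (A4), we obtain

$$
\rho_\zeta\le(b_0)_++\lambda+\frac C\lambda\big[\epsilon^4E_S+\epsilon^2(1+\rho)\rho\big].
$$

The choice $\lambda=\epsilon(1+\rho)$ proves (A3).

## Appendix B

Here we prove (3.6). If $m=1$, then $\chi=0$ and $\xi_i=0$, so we assume $m\geq3$. For a function $F(x)$ of position and configuration, we write $[F]=L^{-2}\int\langle F(x)\rangle\,d^2x$, with the expectation taken in $\Psi_0$.

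In every configuration, $b_\alpha$ and $\rho_\alpha$ have spatial average $\nu_\alpha$, and $\rho'_\alpha$ has spatial average at most $2\epsilon$. Since $E(\Psi_0)=0$, Eq. (2.11) gives $[\,|b_\alpha-\nu_\alpha|\,]=2[d_\alpha]\le C\epsilon$. Equation (2.10) then gives

$$
[\,|\rho_\alpha-\nu_\alpha|\,]=2[(\rho_\alpha-\nu_\alpha)_+]\le C\epsilon . \tag{B1}
$$

Let $v_\alpha(x)=s_\alpha e^{iq\cdot x}$, where $s_\alpha$ is the sign assigned to layer $\alpha$. By (2.8) and (3.5), $\xi_i=\xi_{\alpha_i}(z_i)$, where

$$
\xi=\chi*\big(v(\mu-\nu)\big)-v\,\big(\chi*(\mu-\nu)\big)
$$

and products with $v$ are componentwise. When $z$ moves by at most $r$, both $\chi_{\alpha\beta}(x-z)$ and $v_\beta(z)$ change by a relative amount $O(\epsilon)$. Replacing $\mu$ by $\rho$ therefore changes $\xi_\alpha$ by at most $C\epsilon\tau_\alpha$. Define

$$
\Sigma=1+\tau_1+\tau_2,\qquad \Xi=\epsilon\Sigma+\sum_\alpha\big(\chi*|\rho-\nu|\big)_\alpha .
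$$

Then $|\xi_\alpha|\le C\Xi$ and $\Xi\le C\Sigma$. By (B1), $[\Xi]\le C\epsilon$.

The function $\Xi$ has property (b), and $\chi_{\alpha\alpha}\geq T_{\alpha\alpha}g\geq cR^{-2}$ within a distance $R/2$ of the origin. For $a=1,2$ it follows that $\Xi(z_i)^a\le C\int\chi_{\alpha_i\alpha_i}(x-z_i)\,\Xi(x)^a\,d^2x$. Summing over $i$ gives

$$
\frac1N\sum_i\big\langle|\xi_i|+|\xi_i|^2\big\rangle\le C[\Sigma^2\Xi]\le C[\Xi]+C[\Sigma^2(d_1+d_2)]. \tag{B2}
$$

In the last step we used $\Sigma\le3+d_1+d_2$, which implies $\Sigma\le4(d_1+d_2)$ wherever $\Sigma>4$.

To bound the last term, fix $x$ and let $\Phi$ be the normalized multiple of $\Sigma(x)\Psi_0$. By (b), $\sum_j|\nabla_j\Sigma(x)|\le\Sigma(x)/R$, so $E(\Phi)\le R^{-2}$. Equation (2.11) applied to $\Phi$ gives $\langle\Sigma^2d_\alpha\rangle\le C\epsilon\langle\Sigma^2\rangle$ in the state $\Psi_0$. Hence

$$
\langle\Sigma^2\rangle^{3/2}\le\langle\Sigma^3\rangle\le(3+C\epsilon)\langle\Sigma^2\rangle .
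$$

Thus $\langle\Sigma^2\rangle\le16$ and $\langle\Sigma^2d_\alpha\rangle\le C\epsilon$. Inserting this in (B2) proves (3.6).

## Appendix C

Here we prove that $\|X\Psi_0\|^2\geq cN$ in the setting of Sec. III C. We first show that most electrons have a bounded interaction with the others, and then that the layer labels of these electrons fluctuate.

We have $u_{\alpha\beta}=(m-\delta_{\alpha\beta})u_0$, where $u_0\geq0$ is integrable and diverges at the origin. Equation (4.1) gives $|\Psi_0|^2\propto\Theta\,e^{-\mathcal U}$, with

$$
\mathcal U=m\sum_{i,j}\Gamma(z_{ij})+\sum_{i<j}(1+s_is_j)\,u_0(z_{ij}),\qquad \Gamma(x)=\frac{2\pi}{L^2}\sum_{q'\neq0}\frac{\hat g(q')}{q'^2}\,e^{iq'\cdot x}. \tag{C1}
$$

Here $\Theta=|G(Z)|^2e^{-\pi m|Z|^2/L^2}$ is a periodic function of $Z=\sum_jz_j$. The mean value inequality for entire functions, in the variable $Z/L$, bounds $\Theta$ by $C$ times its average. Also $\mathcal U\geq0$, because $\hat g\geq0$.

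*Comparison with independent electrons.* Let $\mathbb E_0$ denote the average over independent uniform positions. Since $\mathcal U$ is invariant under a common translation, $\mathbb E_0(\Theta e^{-\mathcal U})=\mathbb E_0\Theta\;\mathbb E_0e^{-\mathcal U}$.

Divide the torus into $N$ squares of area $2\pi m$. The probability that each square holds one electron is $N!/N^N\geq e^{-N}$. Conditionally on this event, both sums in $\mathcal U$ have mean at most $CN$. For the second sum this follows from $\int u_0\le C$. For the first, $\int\Gamma=0$ shows that the mean is $mN$ times the average of $\Gamma(0)-\Gamma(x-x')$ over two points of one square, and $\Gamma(0)-\Gamma(x)\le\pi g(0)|x|^2$. Jensen's inequality now gives $\mathbb E_0e^{-\mathcal U}\geq e^{-CN}$. The probability of any event in $\Psi_0$ is therefore at most $e^{CN}$ times its probability for independent uniform positions.

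*Isolated electrons.* Call electron $j$ isolated if $\sum_{l\neq j}u_0(z_{jl})\le A$. For independent uniform positions, and given $z_1,\dots,z_{j-1}$, Markov's inequality bounds the probability of $\sum_{l<j}u_0(z_{jl})>A/2$ by $C/A$. The probability that this happens for at least $N/8$ indices is at most $2^N(C/A)^{N/8}$. The same holds for the sums over $l>j$. We fix $A$ large enough to overcome the factor $e^{CN}$. Then, with probability at least $1/2$ in $\Psi_0$, each layer contains at least $N/4$ isolated electrons.

Isolated electrons are a distance at least $c$ apart. Put $e_j=e^{iq\cdot z_j}$. For a small fixed $\delta$ and large $N$, a strip $|e_l-e_j|\le\delta$ contains at most $C(\delta L+1)L\le N/8$ isolated electrons. It follows that

$$
\Big\langle\sum_{j,l\ {\rm isolated},\ s_j\neq s_l}|e_j-e_l|^2\Big\rangle\geq cN^2 . \tag{C2}
$$

*Fluctuations of the layer labels.* We relabel the electrons at random, so that the $s_j$ become random variables with $\sum_js_j=0$. Given the positions, their weight is $\exp(-\sum_{i<j}s_is_ju_0(z_{ij}))$. Independently, we divide the labels into $N/2$ pairs uniformly at random. Call a pair $p=(j,l)$, $j<l$, active if both electrons are isolated and $s_j=-s_l$.

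We condition on the positions, the pairing, the set of active pairs, and the signs of all electrons outside active pairs. The remaining variables $t_p=s_j$ are unconstrained signs, and $X={\rm const}+\sum_pa_pt_p$ with $a_p=e_j-e_l$. Their weight has the form $\exp(\sum_ph_pt_p+\sum_{p<p'}I_{pp'}t_pt_{p'})$, with $|h_p|+\sum_{p'}|I_{pp'}|\le2A$.

Let $\mathbb E$ be this conditional expectation, and put $y_p=t_p-\tanh(h_p+\sum_{p'\neq p}I_{pp'}t_{p'})$. Then $y_p$ is orthogonal to every function that does not depend on $t_p$. Moreover $\mathbb E\,y_pt_p\geq{\rm sech}^2(2A)$ and $\mathbb E\,y_p^2\le1$. Reversing $t_p$ changes $y_{p'}$ by at most $2|I_{pp'}|$, so $|\mathbb E\,y_py_{p'}|\le|I_{pp'}|$ for $p\neq p'$. With $Y=\sum_pa_py_p$, the Cauchy-Schwarz inequality gives

$$
\mathbb E|X|^2\geq\frac{|\mathbb E\,\bar YX|^2}{\mathbb E|Y|^2}\geq\frac{{\rm sech}^4(2A)}{1+2A}\sum_p|a_p|^2 .
$$

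Any two electrons are paired with probability $1/(N-1)$. Averaging over the conditions and using (C2), we obtain $\|X\Psi_0\|^2\geq cN$.

## References

[1] B. I. Halperin, Helv. Phys. Acta **56**, 75 (1983).

[2] A. Lopez and E. Fradkin, Phys. Rev. B **51**, 4347 (1995); equation numbers refer to arXiv:cond-mat/9406113.

[3] H. A. Fertig, Phys. Rev. B **40**, 1087 (1989); X.-G. Wen and A. Zee, Phys. Rev. Lett. **69**, 1811 (1992).

[4] A. H. MacDonald and S.-C. Zhang, Phys. Rev. B **49**, 17208 (1994); R. Kundu, R. K. Dora, D. X. Nguyen and A. C. Balram, arXiv:2608.11133.

[5] B. Nachtergaele, S. Warzel and A. Young, Commun. Math. Phys. **383**, 1093 (2021); M. Lemm, B. Nachtergaele, S. Schraven, S. Warzel and A. Young, arXiv:2612.19449.

[6] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026), github.com/openai/math.

[7] M. G. Scheer and E. Khalaf, arXiv:2610.18854.

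[8] Q. Gao, arXiv:2610.12700.

[9] A. Seidel and X. Tang, arXiv:2612.41373.

[10] L. Chen and Z. Yao, arXiv:2602.23600.

[11] M. Y. Choi, C. Lee and J. Lee, Phys. Rev. B **46**, 1489 (1992); C. A. Trugenberger, Phys. Rev. D **45**, 3807 (1992); S. Mashkevich, Phys. Rev. D **54**, 6537 (1996).

[12] D. Lundholm and N. Rougerie, arXiv:1505.05982; T. Girardot and N. Rougerie, arXiv:2101.04457.

[13] S. M. Girvin, A. H. MacDonald, M. P. A. Fisher, S.-J. Rey and J. P. Sethna, Phys. Rev. Lett. **65**, 1671 (1990); C. L. Kane, S. Kivelson, D.-H. Lee and S.-C. Zhang, Phys. Rev. B **43**, 3255 (1991); M. Greiter and F. Wilczek, Nucl. Phys. B **370**, 577 (1992).

[14] See J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[15] L. Hörmander, Acta Math. **113**, 89 (1965).

[16] E. H. Lieb, N. Rougerie and J. Yngvason, Commun. Math. Phys. **365**, 431 (2019).

[17] F. D. M. Haldane and E. H. Rezayi, Phys. Rev. B **31**, 2529 (1985); E. Keski-Vakkuri and X.-G. Wen, Int. J. Mod. Phys. B **7**, 4227 (1993).

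[18] Q. Niu, D. J. Thouless and Y.-S. Wu, Phys. Rev. B **31**, 3372 (1985).
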